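\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\InjDim}{inj.dim}
\DeclareMathOperator{\Length}{length}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}

\begin{document}

\title[Local cohomology over rings of small dimension]{A short proof of finiteness for local cohomology of polynomial or power series rings over rings of small dimension}
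\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial or power series ring over a Noetherian ring $A$, and let $\pi\in A$ satisfy $\dim(A/\pi A)=0$. We give a short proof that each local cohomology module of $R$ has finitely many associated primes containing $\pi$, and finite Bass numbers at every prime containing $\pi$. The proof applies to all Lyubeznik functors. It recovers the theorems of N\'u\~nez-Betancourt for $\dim(A)\leq 1$ by a single argument, and removes the Cohen--Macaulay hypothesis from them. The only finiteness theorem that we quote is that $R_f$ is a $D$-module of finite length when $A$ is a field. The method also yields his bound on injective dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

In what follows, $A$ is a commutative Noetherian ring with identity, and $R$ stands for one of the rings $A[x_1,\ldots,x_n]$ and $A[[x_1,\ldots,x_n]]$. For an $R$-module $M$ and an ideal $I=(f_1,\ldots,f_s)$, the local cohomology modules $H^i_I(M)$ are the cohomology of the \v{C}ech complex
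$$
\check C(f_1,\ldots,f_s;M):\qquad 0\to M\to \bigoplus_j M_{f_j}\to\cdots\to M_{f_1\cdots f_s}\to 0 .
$$
For a prime $P$ with residue field $K_P$, the Bass numbers of $M$ at $P$ are
$$
\mu^i_R(P,M)=\dim_{K_P}\Ext^i_{R_P}(K_P,M_P).
$$
Thus $\mu^0_R(P,M)$ is the dimension of the socle of $M_P$.

Although they are rarely finitely generated, the local cohomology modules $H$ of many regular rings behave well in three respects:
\begin{itemize}
\item[(1)] $H$ has finitely many associated primes;
\item[(2)] every Bass number of $H$ is finite;
\item[(3)] the injective dimension of $H$ is at most $\dim\Supp H$.
\end{itemize}
For regular local rings, this is due to Huneke and Sharp in characteristic $p>0$ \cite{HS} and to Lyubeznik in equal characteristic zero \cite{LyuDMod}. Lyubeznik also established (1) and (2) in unramified mixed characteristic \cite{LyuUMC}. Both can fail over singular rings \cite{Ha,Singh,Katzman}, and Ma has recently shown that they can fail over ramified regular local rings \cite{Ma}. Property (3) can fail for regular rings of mixed characteristic as well \cite{HNPW}.

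We work with the larger class of functors from \cite{LyuDMod}. Closed subsets $Z_2\subset Z_1$ of $\Spec(R)$ give a long exact sequence
\begin{equation}\label{LES}
\cdots\to H^i_{Z_2}\to H^i_{Z_1}\to H^i_{Z_1\setminus Z_2}\to H^{i+1}_{Z_2}\to\cdots,
\end{equation}
where $H^i_{\cV(I)}=H^i_I$. A \emph{Lyubeznik functor} is a finite composite of functors, each of which is a term of such a sequence, or the kernel, image, or cokernel of one of its arrows. The letter $\cT$ always denotes a Lyubeznik functor.

Our purpose is to give a simpler proof of the following three theorems, which contain Theorems 1.1, 1.2, and 1.3 of N\'u\~nez-Betancourt \cite{NB}.

\begin{Teo}\label{TeoZero}
If $\dim(A)=0$, then $\cT(R)$ has finitely many associated primes, and all its Bass numbers are finite.
\end{Teo}

\begin{Teo}\label{TeoOne}
Let $\pi\in A$ satisfy $\dim(A/\pi A)=0$. Then, for every Lyubeznik functor $\cT$,
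\begin{itemize}
\item only finitely many associated primes of $\cT(R)$ contain $\pi$, and
\item $\mu^i_R(P,\cT(R))$ is finite for every $i\in\NN$ and every prime $P$ containing $\pi$.
\end{itemize}
\end{Teo}

In \cite{NB}, the second conclusion is obtained when $A$ is Cohen--Macaulay of dimension one and $\pi$ is a nonzero divisor. We need none of these assumptions, so Theorem \ref{TeoZero} is simply the case $\pi=0$.

\begin{Teo}\label{TeoInj}
Suppose that $(A,m)$ is a regular local ring, and let $M$ be a $D(R,A)$-module. If $\Supp_R M\subset\cV(mR)$, or if $R$ is the polynomial ring, then
$$
\InjDim_R M\leq \dim(A)+\dim\Supp_R M.
$$
In particular, $\InjDim_R H^j_\eta(\cT(R))\leq\dim(A)$ for $\eta=(m,x_1,\ldots,x_n)R$.
\end{Teo}

The proof of Theorem \ref{TeoOne} is short because only socles have to be controlled. The Bass numbers of $\cT(R)$ at $P$ are finite as soon as the modules $H^j_P(\cT(R))_P$ have finite-dimensional socles. Now $H^j_P\circ\cT$ is again a Lyubeznik functor, and these socles are killed by $\pi$. Hence both conclusions are statements about the kernel of $\pi$, which is built from finitely many $D$-subquotients of localizations of the closed fibers of $A\to R$. To bound the socle of such a subquotient, we move $P$ to the origin of $K_P[[z_1,\ldots,z_n]]$ by Taylor expansion. There the socle dimension is at most the length as a $D$-module.

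This argument dispenses with the apparatus in Section 4 of \cite{NB}: the three lemmas for transferring Bass numbers, the $C$-filtered modules, the comparison of Koszul complexes on systems of parameters (where the Cohen--Macaulay property enters), and the passage from dimension zero to dimension one. It also quotes less. The proofs in \cite{NB} import three theorems about $D$-modules over a field: the finite length of $R_f$, the finiteness of Bass numbers in Corollary 8 of \cite{LyuFreeChar}, and the bound on injective dimension in \cite{LyuInj}. We keep the first, stated as Theorem \ref{TeoFL}, and do not reprove it. In place of the other two we prove one formula, Proposition \ref{PropFormula}.

Several ingredients have earlier sources. Following the kernel and cokernel of $\pi$ together, and the way images are handled, come from Lemma 3.5 in \cite{NB}; our Proposition \ref{PropPi} is a shorter arrangement of that idea. Similar arguments occur in the theory of cofinite modules \cite{Mel}. Lemmas \ref{LemmaAss} and \ref{LemmaOrigin}, and the idea of reading Bass numbers from the socles of $H^j_P$, are Lyubeznik's \cite{LyuDMod,LyuInj,LyuUMC}. What we add is the use of the socle reduction over an arbitrary coefficient ring, and the computation of Bass numbers by Taylor expansion. For later work on associated primes in this setting, see \cite{BBLSZ,NBSigma,Quy,Bha}; in particular, \cite{BBLSZ} has a short argument for the associated primes of $H^i_I(R)$ that contain the uniformizer when $A$ is a discrete valuation ring of mixed characteristic.

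Section \ref{SecD} collects what we need about $D$-modules. Section \ref{SecAss} treats associated primes. Section \ref{SecBass} treats Bass numbers and completes the proof of Theorems \ref{TeoZero} and \ref{TeoOne}. Section \ref{SecUnr} records the consequence for unramified regular local rings, and Section \ref{SecInj} contains the proof of Theorem \ref{TeoInj}.

\section{$D$-modules}\label{SecD}

We write $D(R,A)$ for the ring of $A$-linear differential operators on $R$. It is a free left $R$-module on the divided power derivatives
$$
\partial^{[\alpha]}\Big(\sum_\beta a_\beta x^\beta\Big)=\sum_{\beta\geq\alpha}\binom{\beta}{\alpha}a_\beta x^{\beta-\alpha},\qquad \alpha\in\NN^n
$$
(see Th\'eor\`eme 16.11.2 in \cite{EGA} and Section 2.1 in \cite{BBLSZ}). Its multiplication is determined by the rules
\begin{equation}\label{Rel}
\partial^{[\alpha]}\, r=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}(r)\,\partial^{[\gamma]}\quad(r\in R),
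\qquad
\partial^{[\alpha]}\partial^{[\beta]}=\binom{\alpha+\beta}{\alpha}\partial^{[\alpha+\beta]}.
\end{equation}
The ring $A$ is central in $D(R,A)$. For an ideal $m\subset A$, the $D(R,A)$-modules killed by $m$ are the same as the $D(R/mR,A/m)$-modules. If $M$ is a $D(R,A)$-module and $f\in R$, there is a unique $D(R,A)$-module structure on the $R$-module $M_f$ for which $M\to M_f$ is $D(R,A)$-linear, and it is functorial in $M$.

\begin{Teo}[Bernstein, Bj\"ork, B{\o}gvad, Lyubeznik]\label{TeoFL}
Let $k$ be a field, and let $R$ be $k[x_1,\ldots,x_n]$ or $k[[x_1,\ldots,x_n]]$. For every $f\in R$, the $D(R,k)$-module $R_f$ has finite length.
\end{Teo}

See Theorem 1.1 in \cite{LyuBasic} for polynomial rings. For power series rings, see \cite{Bjork} in characteristic zero and \cite{LyuFMod} in characteristic $p>0$; compare Theorem 2 in \cite{LyuFreeChar}.

The next lemma is a standard consequence of the \v{C}ech description of local cohomology (cf.\ Lemma 5 in \cite{LyuFreeChar}).

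\begin{Lemma}\label{LemmaClosed}
Let $\cC$ be a class of $D(R,A)$-modules closed under finite direct sums, under the localizations $M\mapsto M_f$, and under kernels and cokernels of morphisms between its members. If $M\in\cC$, then $\cT(M)\in\cC$.
\end{Lemma}

\begin{proof}
The class $\cC$ is also closed under images, and hence under cohomology of complexes. Write $Z_1=\cV(f_1,\ldots,f_s)$ and $Z_2=\cV(f_1,\ldots,f_t)$ with $t\geq s$. Projection onto the summands involving only $f_1,\ldots,f_s$ gives an exact sequence of complexes of $D(R,A)$-modules
$$
0\to L\to \check C(f_1,\ldots,f_t;M)\to \check C(f_1,\ldots,f_s;M)\to 0 .
$$
Its cohomology sequence is \eqref{LES}, with $H^i_{Z_1\setminus Z_2}(M)=H^{i+1}(L)$. All terms of the three complexes are finite direct sums of localizations of $M$. So the terms of \eqref{LES}, and the kernels, images, and cokernels of its arrows, take $M$ into $\cC$. The same then holds for composites.
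\end{proof}

\section{Associated primes of local cohomology}\label{SecAss}

\begin{Def}
Let $\cS(R,A)$ be the class of $D(R,A)$-modules that have a finite filtration in which each factor is isomorphic to a $D(R,A)$-subquotient of $(R/mR)_f$, for some maximal ideal $m\subset A$ and some $f\in R$ depending on the factor.
\end{Def}

This class is closed under submodules, quotients, and extensions. It is closed under $M\mapsto M_g$ because localization is exact. Its members have finite length by Theorem \ref{TeoFL}. When $A$ is a field, it is the category $C(R,A)$ of \cite{LyuFreeChar}.

\begin{Lemma}\label{LemmaAss}
Every $M\in\cS(R,A)$ has finitely many associated primes.
\end{Lemma}

\begin{proof}
As $M$ has finite length, it is enough to see that a simple $D(R,A)$-module $N$ has only one. Let $P,Q\in\Ass_R N$. The $D(R,A)$-submodule $H^0_P(N)$ is nonzero, so it equals $N$, and therefore $P\subset Q$. By symmetry, $P=Q$.
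\end{proof}

\begin{Prop}\label{PropPi}
If $\dim(A/\pi A)=0$, then $\Ann_{\cT(R)}(\pi)\in\cS(R,A)$ for every $\cT$.
\end{Prop}

\begin{proof}
Let $\cC$ be the class of $D(R,A)$-modules $M$ such that $\Ann_M(\pi)$ and $M/\pi M$ lie in $\cS(R,A)$. Since $R$ is flat over $A$, for $M=R$ these two modules are $\Ann_A(\pi)\otimes_A R$ and $(A/\pi A)\otimes_A R$. Both $\Ann_A(\pi)$ and $A/\pi A$ are finitely generated over the Artinian ring $A/\pi A$. Tensoring their composition series with $R$ shows that $R\in\cC$.

It remains to check the hypotheses of Lemma \ref{LemmaClosed}. The class $\cC$ is closed under finite direct sums and localizations, because $\cS(R,A)$ is. By the snake lemma applied to multiplication by $\pi$, if two terms of a short exact sequence are in $\cC$, so is the third. Now let $\varphi:M\to N$ be a morphism with $M,N\in\cC$, and let $L$ be its image. Then $\Ann_L(\pi)$ is a submodule of $\Ann_N(\pi)$, and $L/\pi L$ is a quotient of $M/\pi M$. Hence $L\in\cC$, and so the kernel and cokernel of $\varphi$ are in $\cC$.
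\end{proof}

\section{Bass numbers}\label{SecBass}

\subsection{Reduction to socles}

For a prime $P$ of any Noetherian ring $R$ and any $R$-module $M$, there is a composite functor spectral sequence
\begin{equation}\label{SS}
E_2^{a,b}=\Ext^a_{R_P}\big(K_P,H^b_P(M)_P\big)\ \Longrightarrow\ \Ext^{a+b}_{R_P}(K_P,M_P).
\end{equation}
It has the following well-known consequence.

\begin{Lemma}\label{LemmaSocle}
If $\mu^0_R(P,H^b_P(M))$ is finite for all $b$, then $\mu^i_R(P,M)$ is finite for all $i$.
\end{Lemma}

\begin{proof}
The $R_P$-module $H^b_P(M)_P$ is $P$-torsion with finite-dimensional socle, so it is Artinian. Resolving $K_P$ by finitely generated free modules, we see that each $E_2^{a,b}$ is Artinian. Being a $K_P$-vector space, it has finite dimension.
\end{proof}

\subsection{Taylor expansion at a prime ideal}

At the origin of a power series ring over a field, socles are easy to bound.

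\begin{Lemma}\label{LemmaOrigin}
Let $K$ be a field, $B=K[[z_1,\ldots,z_n]]$, and $\fn=(z_1,\ldots,z_n)$. An $\fn$-torsion $D(B,K)$-module $M$ is injective over $B$, and $\mu^0_B(\fn,M)\leq\Length_{D(B,K)}M$.
\end{Lemma}

\begin{proof}
Let $\{u_\lambda\}$ be a $K$-basis of the socle, and put $e_{\lambda,\alpha}=(-1)^{|\alpha|}\partial^{[\alpha]}u_\lambda$. By \eqref{Rel}, $z^\beta e_{\lambda,\alpha}$ equals $e_{\lambda,\alpha-\beta}$ if $\beta\leq\alpha$ componentwise, and is zero otherwise. The $e_{\lambda,\alpha}$ are linearly independent over $K$: multiplying a nontrivial relation by $z^\alpha$, for an index $\alpha$ of largest degree occurring in it, would give a nontrivial relation among the $u_\lambda$. So $D(B,K)u_\lambda=\bigoplus_\alpha Ke_{\lambda,\alpha}$ is a copy of the module of inverse polynomials, that is, of the injective hull of $K$ over $B$, and the sum of these $D(B,K)$-submodules is direct. This gives the inequality. The sum is injective over $B$ and contains the socle, which is essential in $M$. Hence it equals $M$.
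\end{proof}

For the rest of this subsection, $A=k$ is a field, and $P\subset R$ is a prime of height $h$. Set $K=K_P$, and let $B$ and $\fn$ be as in Lemma \ref{LemmaOrigin}. With a bar denoting reduction modulo $P$, define a ring homomorphism
$$
\tau:R\to B,\qquad \tau(r)=\sum_{\alpha\in\NN^n}\overline{\partial^{[\alpha]}(r)}\;z^\alpha .
$$
By \eqref{Rel}, $\tau$ is indeed multiplicative, and it commutes with every $\partial^{[\alpha]}$. The constant term of $\tau(r)$ is $\bar r$. Thus $\tau$ extends to a local homomorphism $R_P\to B$ that induces the identity on the residue field $K$. No coefficient field is chosen, and $K$ need not be separable over $k$.

\begin{Lemma}\label{LemmaTaylor}
The map $\tau$ is flat, and $N\mapsto \tau^*N=B\otimes_R N$ is an exact functor from $D(R,k)$-modules to $D(B,K)$-modules that takes $R_f$ to $B_{\tau(f)}$.
\end{Lemma}

\begin{proof}
Let $R'$ be $(R/P)[z_1,\ldots,z_n]$ or $(R/P)[[z_1,\ldots,z_n]]$, according to the type of $R$. By Taylor's formula, $\tau(r)=r(z+\bar x)$. In other words, $\tau$ is the composite
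$$
R\xrightarrow{\ x_j\mapsto z_j\ }R'\xrightarrow{\ z_j\mapsto z_j+\bar x_j\ }R'\longrightarrow B .
$$
The first map is flat. For polynomial rings, it is a base change of $k\to R/P$. For power series rings, it is a local map with $\Tor_1^R(k,R')=0$, because $z_1,\ldots,z_n$ is a regular sequence on $R'$; so the local criterion for flatness applies. The second map is an automorphism over $R/P$. It is defined in the power series case because $R/P$ is then a complete local ring with the $\bar x_j$ in its maximal ideal. The third map is localization at the prime $(z_1,\ldots,z_n)$ followed by completion. Therefore $\tau$ is flat.

We give $\tau^*N$ the usual inverse image structure,
$$
\partial^{[\alpha]}(b\otimes v)=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}(b)\otimes\partial^{[\gamma]}v .
$$
This is well defined: since $\tau$ commutes with derivatives, the formula sends both $b\tau(r)\otimes v$ and $b\otimes rv$ to
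$\sum_{\beta+\gamma+\delta=\alpha}\partial^{[\beta]}(b)\otimes\partial^{[\gamma]}(r)\,\partial^{[\delta]}v$.
The relations \eqref{Rel} follow from those on $B$ and $N$, the second by Vandermonde's identity. Finally, $\tau^*R=B$, and the $D(B,K)$-linear map $\tau^*R\to\tau^*(R_f)$ is localization at $\tau(f)$. So $\tau^*(R_f)$ is $B_{\tau(f)}$ with its usual structure.
\end{proof}

\begin{Prop}\label{PropFormula}
For every $D(R,k)$-module $N$ and every $i\in\NN$,
$$
\mu^i_R(P,N)=\mu^0_B\big(\fn,H^{i+n-h}_\fn(\tau^*N)\big).
$$
\end{Prop}

\begin{proof}
The local rings $R_P$ and $B$ are regular, of dimensions $h$ and $n$. Over each of them, $K$ is resolved by a Koszul complex, which is self-dual. Together with flat base change along $R_P\to B$, this gives
$$
\Ext^i_{R_P}(K,N_P)\cong\Tor^{R_P}_{h-i}(K,N_P)\cong\Tor^B_{h-i}(K,\tau^*N)\cong\Ext_B^{i+n-h}(K,\tau^*N).
$$
The modules $H^b_\fn(\tau^*N)$ are injective by Lemma \ref{LemmaOrigin}. Hence \eqref{SS} identifies the last term with the socle of $H^{i+n-h}_\fn(\tau^*N)$.
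\end{proof}

\subsection{Finiteness of the Bass numbers of local cohomology modules}

We return to an arbitrary coefficient ring $A$.

\begin{Cor}\label{CorSocle}
If $N\in\cS(R,A)$, then $\mu^0_R(P,N)$ is finite for every prime $P\subset R$.
\end{Cor}

\begin{proof}
Socle dimension is subadditive in short exact sequences, so we may suppose that $N$ is a subquotient of some $(R/mR)_f$. If $mR\not\subset P$, then $N_P=0$. Otherwise, the socle of $N_P$ is the same over $R_P$ as over $R_P/mR_P$, so we may replace $A$ by the field $A/m$. By Lemma \ref{LemmaTaylor}, $\tau^*N$ is a subquotient of $B_{\tau(f)}$. It therefore lies in $\cS(B,K)$, as does $H^{n-h}_\fn(\tau^*N)$ by Lemma \ref{LemmaClosed}. Proposition \ref{PropFormula} and Lemma \ref{LemmaOrigin} now give
\[
\mu^0_R(P,N)\leq\Length_{D(B,K)}H^{n-h}_\fn(\tau^*N)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoOne}]
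The associated primes of $\cT(R)$ containing $\pi$ are those of $\Ann_{\cT(R)}(\pi)$. They are finite in number by Proposition \ref{PropPi} and Lemma \ref{LemmaAss}.

Let $P$ be a prime containing $\pi$, and put $M_b=H^b_P(\cT(R))$. Since $H^b_P\circ\cT$ is a Lyubeznik functor, Proposition \ref{PropPi} shows that $\Ann_{M_b}(\pi)\in\cS(R,A)$. The socle of $(M_b)_P$ is killed by $\pi$, so
$$
\mu^0_R(P,M_b)=\mu^0_R(P,\Ann_{M_b}(\pi)),
$$
which is finite for every $b$ by Corollary \ref{CorSocle}. By Lemma \ref{LemmaSocle}, all Bass numbers of $\cT(R)$ at $P$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoZero}]
Take $\pi=0$ in Theorem \ref{TeoOne}.
\end{proof}

\section{Unramified regular local rings}\label{SecUnr}

As observed in Section 5 of \cite{NB}, these results imply part of Theorem 1 in \cite{LyuUMC}.

\begin{Cor}
Let $U$ be an unramified regular local ring of mixed characteristic $(0,p)$, and let $\cT$ be a Lyubeznik functor on $U$-modules. Then $\cT(U)$ has finite Bass numbers, and only finitely many of its associated primes contain $p$.
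\end{Cor}

\begin{proof}
The \v{C}ech description in Lemma \ref{LemmaClosed} shows that Lyubeznik functors commute with flat base change, the closed sets being replaced by their preimages. Let $P\subset U$ be prime. Since $U/pU$ is regular, Cohen's structure theorem presents the completion of $U_P$ as a power series ring over a field if $p\notin P$, and over a discrete valuation ring with uniformizer $p$ if $p\in P$. Completion preserves the Bass numbers at the maximal ideal, so Theorems \ref{TeoZero} and \ref{TeoOne} give the first assertion. For the second, every associated prime of $\cT(U)$ is contracted from one of $\widehat U\otimes_U\cT(U)$, and Theorem \ref{TeoOne} applies to $\widehat U$ with $\pi=p$.
\end{proof}

\section{Injective dimension}\label{SecInj}

Proposition \ref{PropFormula} also yields Lyubeznik's bound over a field \cite{LyuInj}, and one change of rings then gives Theorem \ref{TeoInj}. Theorem \ref{TeoFL} is not used in this section.

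\begin{Lemma}\label{LemmaInj}
Let $(A,m)$ be a regular local ring of dimension $d$, let $M$ be a $D(R,A)$-module, and let $P\subset R$ be a prime containing $mR$. Then $\mu^i_R(P,M)=0$ for $i>d+\dim\Supp_R M$.
\end{Lemma}

\begin{proof}
Put $s=\dim\Supp_R M$. Suppose first that $A$ is a field, and use the notation of Proposition \ref{PropFormula}. The flat local map $R_P\to B$ has closed fiber of dimension $n-h$, so $\dim(B/JB)=\dim(R_P/J)+n-h$ for every proper ideal $J\subset R_P$. Applying this to the annihilators of the nonzero elements of $M_P$, we get $\dim\Supp_B\tau^*M\leq s+n-h$. By Grothendieck's vanishing theorem, $H^{i+n-h}_\fn(\tau^*M)=0$ for $i>s$. Proposition \ref{PropFormula} settles this case.

In general, let $\bar R=R/mR$. The module $\Ext^b_R(\bar R,M)$ is the Koszul cohomology of $M$ on a regular system of parameters of $A$, and these elements are central in $D(R,A)$. So it is a $D(\bar R,A/m)$-module, its support lies in $\Supp_R M$, and it vanishes for $b>d$. By the first case, the terms of the change of rings spectral sequence
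$$
\Ext^a_{\bar R_P}\big(K_P,\Ext^b_R(\bar R,M)_P\big)\ \Longrightarrow\ \Ext^{a+b}_{R_P}(K_P,M_P)
$$
vanish unless $a\leq s$ and $b\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoInj}]
We must show that $\mu^i_R(P,M)=0$ for all primes $P\in\Supp_R M$ and all $i>\dim(A)+\dim\Supp_R M$. If $\Supp_R M\subset\cV(mR)$, this is Lemma \ref{LemmaInj}. If $R$ is the polynomial ring, put $Q=P\cap A$. Then $A_Q\otimes_A M$ is a module over $A_Q\otimes_A D(R,A)=D(A_Q[x_1,\ldots,x_n],A_Q)$. This localization preserves the Bass numbers at $P$ and increases neither dimension in the bound, so Lemma \ref{LemmaInj} over $A_Q$ applies. The last assertion follows because $H^j_\eta(\cT(R))$ is supported at most at the maximal ideal $\eta$.
\end{proof}

\end{document}
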